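\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator*{\med}{median}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\title{Optimal Rates for the Sparse Beta Regression Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sparse $\beta$-regression model of Stein, Feng and Leng describes a network on $n$ nodes by a density parameter, a homophily parameter and $s$ nonzero node effects. When the link probabilities lie in $[\rho,1-\rho]$, they bound the $\ell_1$-error of a LASSO estimator by $s\rho^{-1}\sqrt{\log n/n}$, and their theory needs $\rho\gg n^{-1/2}$. We show that the minimax $\ell_q$-error, $1\le q\le2$, is of order $s^{1/q}\log\{1+\sqrt{\log(en/s)/(n\rho)}\}$, however sparse the network and for all $s$ up to a small multiple of $n$. A weighted LASSO attains this rate whenever $n^2\rho$ exceeds a multiple of $s\log(en/s)$, with no further condition on the size of the hubs. In the same range, a second fit attains the minimax excess risk $s\log(en/s)/n^2$, and a refit of the global parameters is minimax up to a factor $\log^2n$. We also prove central limit theorems which, for bounded $s$, need only $n^2\rho\gg\log^2n$.
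\end{abstract}

\section{Introduction}
Most observed networks have few links per node. They also tend to contain a small number of hubs, and their links depend on how similar two nodes are. A model for such data is useful to the extent that it can be fitted when links are scarce. This paper determines how accurately one such model can be estimated.

We observe the adjacency matrix $A$ of an undirected graph on $n$ nodes and a covariate $Z_{ij}\in\R^p$ for each pair. In the Sparse $\beta$-Regression Model (S$\beta$RM) of \citet{SFL}, the links are conditionally independent and
\begin{equation}\label{model}
p_{ij}=\Prob(A_{ij}=1\mid Z_{ij})=\sigma(\beta_i+\beta_j+\mu+Z_{ij}^T\gamma),\qquad \sigma(a)=\frac{e^a}{1+e^a}.
\end{equation}
The vector $\beta\in\R_+^n$ has at most $s$ nonzero entries. We call the corresponding nodes hubs and the others background nodes. Network sparsity is measured by a number $\rho$ with $\rho\le p_{ij}\le1-\rho$.

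\citet{SFL} estimate the parameters by $\ell_1$-penalized likelihood. Their main result, Theorem 1, is summarized in Table \ref{tab}. Each of its rates carries a factor $1/\rho$, and it applies only when the average degree is much larger than $\sqrt n$. Their simulations suggest that the method works for far sparser networks, and they pose the corresponding theory as an open problem.

Several papers treat related models. Consistency in the dense $\beta$-model is due to \citet{CDS}. \citet{CKL} introduced the sparse $\beta$-model without covariates, \citet{MMS} found detection thresholds for sparse node effects, and \citet{SL} extended the S$\beta$RM to directed networks. The strongest estimation results for sparse graphs that we know concern the $\beta$-model without covariates. \citet{Shao} obtain optimal rates for a ridge estimator when $n\rho\gg\log n$ and the expected degrees are not too unequal. \citet{FJTY} obtain the minimax mean squared error for a single node by counting cycles, when all link probabilities vanish and the expected degree of that node diverges. These two papers do not need a sparse $\beta$, and they do not give the minimax rate in terms of $s$. \citet{SCW} study an $\ell_0$-constrained estimator and bound its error for nearly bounded parameters. For inference on $\gamma$ with a dense $\beta$, conditional likelihoods were developed by \citet{Graham} and \citet{Jochmans}, and a bias-reducing penalty by \citet{YLZ}.

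We work under the assumptions of \citet{SFL} on the covariates and over the same parameter class. Table \ref{tab} lists the resulting rates. The first two match our lower bounds up to constants. The third does so when $r_n=O(1)$, and up to a factor $\log^2n$ otherwise. In particular, $\ell_1$-consistent estimation is possible if and only if $s^2\log n=o(n\rho)$. In that whole range a single convex program attains all three minimax rates. To cover the entire class we give each node its own penalty weight, and we prove that a common weight cannot succeed there. Under mild conditions on the hubs, however, the same bounds hold for the original estimator with a suitable common weight. This answers the question of \citet{SFL}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
 & \citet{SFL} & This paper\\
\midrule
Range & $s\sqrt{\log n}\ll\sqrt n\,\rho$ & $s\le c_0n$, \ $sL\le c_0n^2\rho$\\
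$\ell_1$-error for $\beta$ & $s\rho^{-1}\sqrt{\log n/n}$ & $s\log\{1+\sqrt{L/(n\rho)}\}$\\
Excess risk & $s\log n/(n^2\rho)$ & $sL/n^2$\\
Error for $(\mu,\gamma)$ & $s\sqrt{\log n}/(n\rho)$ & $(1+r_n)/(n\sqrt\rho)$\\
Normal limit for $(\mu,\gamma)$ & $s\sqrt{\log n}\ll\sqrt n\,\rho^2$ & $r_n\to0$\\
\bottomrule
\end{tabular}
\caption{Here $L=\log(en/s)$, the quantity $r_n$ is defined in \eqref{rn}, and $c_0$ is a small constant. The bound for $(\mu,\gamma)$ is proved in the stated range with $\log(en)$ in place of $L$.}
\label{tab}
\end{table}

The proof rests on two facts. Log-concavity of $\sigma'$ bounds the variances of the links by a matrix of rank one, whatever the size of the hubs. Our weights are chosen so that the compatibility inequality they require holds at every parameter value. Together these facts show that the estimator is uniformly close to $n$ separate one-dimensional estimators. Several ingredients have precedents. Weights derived from Bernstein's inequality appear in \citet{Jiang}, and counts of discordant responses are used to fit the Rasch model \citep{Zw}. Reweighting and refitting after a first estimate go back to work such as \citet{Zou} and \citet{BC}. Our lower bound for $\mu$ adapts the moment matching argument that \citet{CDRV} gave for a Gaussian sequence with one-sided contamination.

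Section \ref{sec:est} defines the estimator and states the upper bounds. Section \ref{sec:clt} treats asymptotic normality, Section \ref{sec:low} gives the lower bounds, and Section \ref{sec:con} lists what remains open. All proofs are in the Supplementary Materials.

\subsection{Notation}
Let $d_i=\sum_{j\ne i}A_{ij}$ and $\omega=\sigma'=\sigma(1-\sigma)$. We write $\theta=(\beta,\mu,\gamma)$, $\vartheta=(\mu,\gamma^T)^T$ and $D_{ij}=(1,Z_{ij}^T)^T$, with $Z_{ji}=Z_{ij}$. True values carry a subscript $0$. An unmarked norm is Euclidean, and $a_+=\max(a,0)$. The letters $c,C$ denote positive constants that do not depend on $n,s,\rho,L$ or $\theta_0$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$.

\section{Sparse $\beta$-Regression Model}\label{sec:est}
The negative log-likelihood of \eqref{model} is
\[
\mathcal L(\theta)=\sum_{i<j}\big\{\log(1+e^{\beta_i+\beta_j+D_{ij}^T\vartheta})-A_{ij}(\beta_i+\beta_j+D_{ij}^T\vartheta)\big\}.
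\]
Let $\Gamma\subset\R^p$ be compact and convex, and let $\Theta=\R_+^n\times\R\times\Gamma$. We consider
\begin{equation}\label{est}
\hat\theta\in\arg\min_{\theta\in\Theta}\Big\{\mathcal L(\theta)+\sum_{i=1}^n\lambda_i\beta_i\Big\}.
\end{equation}
With equal weights this is the estimator of \citet{SFL}. Their theory also constrains the linear predictor by a bound that depends on $\rho$. We do not need that constraint.

To choose the weights, count the neighbors of node $k$ that are not neighbors of node $i$:
\begin{equation}\label{weights}
H_{ik}=\sum_{j\ne i,k}A_{kj}(1-A_{ij}),\qquad h_i=\med_{k\ne i}H_{ik},\qquad\lambda_i=K\big(\sqrt{h_iL}+L\big).
\end{equation}
Here $K$ is a constant and $L$ is a confidence parameter. For a background node, $h_i$ estimates the order of the variance of its degree. For a large hub it is typically smaller, so that the hub is shrunk less. The default choice $L=\log(en)$ uses no knowledge of $s$ or $\rho$.

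\subsection{Theory}
The first assumption collects the conditions of \citet{SFL} on the covariates.
\begin{assumption}\label{a1}
The dimension $p$ and the set $\Gamma$ are fixed. The vectors $Z_{ij}$, $i<j$, are independent and centered. For constants $c_Z,c_{\min}>0$ we have $\|Z_{ij}\|\le c_Z$ and $\binom n2^{-1}\sum_{i<j}\E Z_{ij}Z_{ij}^T\succeq c_{\min}I$.
\end{assumption}
Define the parameter class and the excess risk by
\[
\Theta(s,\rho)=\{\theta\in\Theta:\|\beta\|_0\le s,\ \rho\le p_{ij}\le1-\rho\text{ a.s.\ for all }i<j\},\qquad
\mathcal E(\theta)=\frac{\E[\mathcal L(\theta)-\mathcal L(\theta_0)]}{\binom n2}.
\]
\begin{assumption}\label{a2}
$1\le s\le c_0n$, \ $L\ge\log(en/s)$ and $sL\le c_0n^2\rho$.
\end{assumption}
The last inequality asks that the guaranteed number of edges exceed the number of parameters by a logarithmic factor. For bounded $s$ it permits $\rho\asymp\log n/n^2$. For $s\asymp n$ it permits bounded average degree. Put
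\[
\psi=\log\Big(1+\sqrt{\frac L{n\rho}}\Big).
\]

\begin{theorem}\label{t1}
Suppose Assumption \ref{a1} holds. For every sufficiently large constant $K$ there are $c_0,C>0$ with the following property. Under Assumption \ref{a2}, for each $\theta_0\in\Theta(s,\rho)$, with probability at least $1-Ce^{-L}$, problem \eqref{est} with weights \eqref{weights} has a solution, and every solution satisfies
\[
\|\hat\beta-\beta_0\|_q\le Cs^{1/q}\psi\quad(1\le q\le2),\qquad
\mathcal E(\hat\theta)\le C(1+\psi)\frac{sL}{n^2},\qquad
\|\hat\vartheta-\vartheta_0\|\le C\sqrt{\frac{sL}{n^2\rho}}.
\]
If $L\ge\log n$, the same holds with the additional bound $\|\hat\beta-\beta_0\|_\infty\le C\psi$.
\end{theorem}

Since $\psi\le\sqrt{L/(n\rho)}$, the $\ell_1$-bound improves that of \citet{SFL} by a factor $\sqrt\rho$ or better. When $n\rho\ge L$, the bound on the excess risk does not depend on $\rho$. We next describe when a common weight is enough.

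\begin{corollary}\label{c1}
Fix $M_0\ge1$ and suppose that $\theta_0$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $p_{ij}\le1-1/M_0$ almost surely for all $i<j$;
\item[(b)] $\mu_0+\max_i\beta_{0,i}\le M_0$ and $\sum_ie^{\beta_{0,i}}\le M_0n$.
\end{enumerate}
Then Theorem \ref{t1} remains true, with constants depending on $M_0$, when every weight is replaced by $\med_i\lambda_i$. So do Theorems \ref{t2} and \ref{t3} below.
\end{corollary}

Condition (b) covers the asymptotic regime of \citet{CKL}. Some restriction is needed. The following example shows that, over the whole class, the factor $1/\rho$ in \citet{SFL} cannot be removed by tuning a common weight.

\begin{proposition}\label{p1}
Let $\Gamma=\{0\}$, $\mu_0=0$ and $\beta_0=(\log\frac{1-\rho}\rho,0,\dots,0)$, where $n^{-1/2}\le\rho\to0$. With probability tending to one, for every $\lambda\ge0$, every solution of \eqref{est} with $\lambda_1=\dots=\lambda_n=\lambda$ satisfies $\|\hat\beta-\beta_0\|_1+|\hat\mu-\mu_0|\ge c/(\sqrt n\rho)$.
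\end{proposition}
In this example Theorem \ref{t1} bounds the same loss by $C\sqrt{\log n/(n\rho)}$.

\subsection{Two refinements}
When $n\rho\ll L$, shrinking a hub of small degree to zero can be costly in excess risk. This is the source of the factor $1+\psi$, and a second fit removes it. Let
\begin{equation}\label{Fhat}
\hat F_i(b)=\sum_{j\ne i}\sigma(b+\hat\beta_j+D_{ij}^T\hat\vartheta),\qquad
\hat\Lambda_i=\int_1^\infty\{d_i-\hat F_i(b)\}_+\,db.
\end{equation}
The statistic $\hat\Lambda_i$ is a one-sided log-likelihood ratio for the hypothesis $\beta_i=1$. Reset $\lambda_i$ to $1$ for every node with $\hat\Lambda_i>3L$, solve \eqref{est} again, and call the solution $\hat\theta^{(2)}$.

The global parameters benefit from leaving out the large hubs. Let $\hat W=\{i:\hat\beta_i\le1\}$. Fix $\beta=\hat\beta$, keep only the terms of $\mathcal L$ with $i,j\in\hat W$, and let $\check\vartheta$ minimize their sum over $[\hat\mu-1,\hat\mu+1]\times\Gamma$. This is a logistic regression with an offset and $p+1$ parameters. Put
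\begin{equation}\label{rn}
r_n=s\sqrt{\frac{\log n}n}+\frac{s\log n}{n\sqrt\rho}.
\end{equation}

\begin{theorem}\label{t2}
In the setting of Theorem \ref{t1}, for every $t\ge1$, each of the following holds with probability at least $1-Ce^{-L}-1/t$.
\begin{enumerate}
\item[(a)] $\mathcal E(\hat\theta^{(2)})\le Ct\,sL/n^2$.
\item[(b)] If $L=\log(en)$, then $\|\check\vartheta-\vartheta_0\|\le C(\sqrt t+r_n)/(n\sqrt\rho)$.
\end{enumerate}
\end{theorem}

\section{Asymptotic Normality}\label{sec:clt}
We now let $s$, $\rho$ and $\theta_0\in\Theta(s,\rho)$ vary with $n$. For a set $W$ of nodes, define the observed information
\[
\cI_W(\vartheta)=\sum_{i<j,\ i,j\in W}\omega(\hat\beta_i+\hat\beta_j+D_{ij}^T\vartheta)D_{ij}D_{ij}^T.
\]
Write $\check\cI=\cI_{\hat W}(\check\vartheta)$ and $\hat\cI=\cI_{\{1,\dots,n\}}(\hat\vartheta)$.

\begin{theorem}\label{t3}
Suppose that Assumption \ref{a1} holds, that $\gamma_0$ is a fixed interior point of $\Gamma$, and that $r_n\to0$. Take $L=\log(en)$ and $K$ as in Theorem \ref{t1}. Then, for $k=1,\dots,p+1$,
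\[
\frac{\check\vartheta_k-\vartheta_{0,k}}{\sqrt{(\check\cI^{-1})_{kk}}}\overset d\longrightarrow\mathcal N(0,1).
\]
The same limit holds with $\hat\vartheta$ and $\hat\cI$ in place of $\check\vartheta$ and $\check\cI$ if, in addition,
\begin{equation}\label{light}
s\log n\sum_{i:\beta_{0,i}>0}\omega(\mu_0+\beta_{0,i})=o\{n\,\omega(\mu_0)\}.
\end{equation}
\end{theorem}

The second statistic has the form used in Theorem 3 of \citet{SFL}, and it involves neither refitting nor debiasing. Both $r_n\to0$ and \eqref{light} follow from $s^2\log n=o(n\rho)$. Condition \eqref{light} also follows, at any density, from $s\log n\sum_{i:\beta_{0,i}>0}e^{\beta_{0,i}}=o(n)$. For bounded $s$, the condition $r_n\to0$ reads $\rho\gg\log^2n/n^2$, whereas the earlier theorem needs $\rho\gg(\log n/n)^{1/4}$.

\section{Minimax Lower Bounds}\label{sec:low}
\begin{theorem}\label{t4}
Suppose that Assumption \ref{a1} holds and $0\in\Gamma$. Let $c_0$ be sufficiently small, $1\le s\le c_0n$, $0<\rho\le c_0$ and $L=\log(en/s)$. For every estimator $\bar\theta$ and each of the following events, some $\theta_0\in\Theta(s,\rho)$ gives that event probability at least $1/4$:
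\begin{enumerate}
\item[(a)] $\|\bar\beta-\beta_0\|_q\ge cs^{1/q}\psi$, for any given $q\in[1,2]$;
\item[(b)] $\mathcal E(\bar\theta)\ge c\,sL/n^2$;
\item[(c)] $|\bar\mu-\mu_0|\ge c(1+r_n/\log^2n)/(n\sqrt\rho)$, provided that $s\log n\le c_0n^2\rho$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) match Theorems \ref{t1} and \ref{t2}(a). Part (c) shows that the condition $r_n\to0$ in Theorem \ref{t3} is nearly necessary. If $r_n/\log^2n\to\infty$ within this range, no estimator of $\mu$ attains the parametric rate uniformly.

For the node effects, the range left out by Assumption \ref{a2} can be handled by an explicit estimator built from the counts $H_{ik}$.

\begin{corollary}\label{c2}
In the setting of Theorem \ref{t4}, some estimator satisfies $\|\bar\beta-\beta_0\|_q\le Cs^{1/q}\psi$ for $1\le q\le2$, with probability at least $1-C's/n$, for every $\theta_0\in\Theta(s,\rho)$. The constant $C'$ does not depend on $c_0$. Hence the minimax rate in probability is
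\[
s^{1/q}\log\Big(1+\sqrt{\frac{\log(en/s)}{n\rho}}\Big)\qquad\text{for all }1\le s\le c_0n\text{ and }0<\rho\le c_0.
\]
\end{corollary}

\section{Conclusion}\label{sec:con}
We have found the minimax rate for the node effects of the S$\beta$RM at every level of network sparsity. We have also found the minimax excess risk whenever $n^2\rho$ exceeds a multiple of $s\log(en/s)$. In that range both rates are attained by convex programs.

Some questions remain. When $r_n\to\infty$, our upper and lower bounds for $(\mu,\gamma)$ differ by up to $\log^2n$. The lower bound comes from $\mu$, and the conditional likelihood results of \citet{Graham} suggest that $\gamma$ alone may keep the parametric rate for larger $s$. We have not determined the rates for the excess risk or the global parameters outside Assumption \ref{a2}. We have not optimized the constant $K$. Finally, like \citet{SFL}, we assume that covariates are independent across pairs, which excludes most covariates built from nodal attributes.

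\newpage
\begin{center}\Large Supplementary Materials\end{center}
\appendix

In the proofs we drop the subscript from the components of the true parameter and write $\theta_0=(\beta,\mu,\gamma)$. Let $S$ be the support of $\beta$, let $B=S^c$, and let $\varepsilon_{ij}=A_{ij}-p_{ij}$. The constant $c_0$ is chosen last. Taking it small also makes $n\ge1/c_0$ large.

\section{Preliminaries}
\subsection{The variances of the links}
For all real $a,b$,
\begin{equation}\label{lip}
\omega(a+b)\le e^{|b|}\omega(a),\qquad\sigma(a+b)\le e^{|b|}\sigma(a),\qquad e^{-|a|}/4\le\omega(a)\le e^{-|a|}.
\end{equation}
A bounded shift of the argument, such as $Z_{ij}^T\gamma$, therefore changes $\omega$ and $\sigma$ by a bounded factor. We use this without comment. Define
\begin{gather*}
U(b)=n\,\omega(\mu+b),\qquad N=n^2\omega(\mu),\qquad w_{ij}=\omega(\mu+\beta_i+\beta_j),\\
V_i(b)=\sum_{j\ne i}\omega(\mu+b+\beta_j),\qquad F_i(b)=\sum_{j\ne i}\sigma(\mu+b+\beta_j+Z_{ij}^T\gamma),\qquad v_i=V_i(\beta_i).
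\end{gather*}
Then $F_i'\asymp V_i\ge U/2$ and $|V_i'|\le V_i$. All $i\in B$ share one value of $v_i$, which we call $v$. Since $\log\omega$ is concave,
\begin{equation}\label{rank}
\omega(\mu+a+b)\le U(a)U(b)/N\qquad\text{for all }a,b\ge0.
\end{equation}
The covariates are centered, so taking expectations of the linear predictor gives $|\mu+\beta_i+\beta_j|\le\log\{(1-\rho)/\rho\}$. Taking $j\in B$ yields
\begin{equation}\label{floor}
U(\beta_i)\ge n\rho/2\ \text{ for all }i,\qquad N\ge n^2\rho/2.
\end{equation}
The population counterpart of $h_i$ is
\[
G_i=\sum_{j\ne i}\sigma(\mu+\beta_j)\,\sigma(-\mu-\beta_i-\beta_j).
\]
Its $j$th term is at most $\min\{w_{ij},\omega(\mu+\beta_j)\}$. Thus $G_i\le\min(v_i,2v)$, and $G_i=v$ for $i\in B$. The terms with $j\in B$ are all equal, so omitting one of them leaves at least $G_i/2$.

\subsection{Concentration inequalities}
We use Bernstein's inequality in the following form. A sum of independent centered variables, each bounded by $b$ and with total variance at most $V$, exceeds $\sqrt{2Vt}+bt$ in absolute value with probability at most $2e^{-t}$. Let
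\[
\xi_i=d_i-F_i(\beta_i),\qquad\zeta_i=\sum_{j\ne i}w_{ij}Z_{ij},\qquad h_i^+=\med_{k\ne i}H_{ki},\qquad\Lambda_i=\int_0^\infty\{d_i-F_i(b)\}_+\,db.
\]

\begin{lemma}\label{l1}
There is $C_1\ge1$ such that, for each $i$ and $t\ge1$, with probability at least $1-Ce^{-3t}$,
\begin{enumerate}
\item[(i)] $|\xi_i|+\|\zeta_i\|\le C_1(\sqrt{v_it}+t)$;
\item[(ii)] both $(h_i+t)/(G_i+t)$ and $(h_i^++t)/(e^{\beta_i}G_i+t)$ lie in $[1/C_1,C_1]$;
\item[(iii)] $\Lambda_i\le3t$ if $i\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Bernstein's inequality. For (ii), fix $k\in B\setminus\{i\}$. Then $H_{ik}$ is a sum of independent Bernoulli variables with $\E H_{ik}\asymp G_i$. Hence $H_{ik}+t\asymp G_i+t$ outside an event of probability $2e^{-3t}$. If the median violates these bounds, so do at least $(n-1)/2-s\ge n/4$ of the background values. By Markov's inequality this has probability at most $8e^{-3t}$. The identity $\sigma(a+b)\sigma(-a)=e^b\sigma(a)\sigma(-a-b)$ gives $\E H_{ki}\asymp e^{\beta_i}G_i$, so the same argument applies to $h_i^+$.

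For (iii), given the covariates, $d_i$ has cumulant generating function $b\mapsto\int_0^bF_i$. Chernoff's bound reads $\Prob(d_i\ge d\mid Z)\le\exp\{-\int_0^\infty(d-F_i)_+\}$. Apply it to the least integer $d\le n-1$, if there is one, for which the integral exceeds $3t$.
\end{proof}

Statements (i)--(iii) persist when $t$ increases. Let $t_i$ be the least $t\ge L$ at which they hold for node $i$, and put $\bar S=S\cup\{i:t_i>L\}$. Lemma \ref{l1} gives $\E[t_i^2\mathbf 1\{t_i>L\}]\le Ce^{-2L}$, and $ne^{-L}\le s$. So, with probability at least $1-Ce^{-L}$, the first inequality below holds, and it implies the others:
\begin{equation}\label{levels}
\sum_{i:t_i>L}t_i^2\le s,\qquad|\bar S|\le2s,\qquad\sum_{i\in\bar S}t_i\le2sL,\qquad\sum_{i\in\bar S}t_i^2\le2sL^2.
\end{equation}
If $L\ge\log n$, a union bound shows that all $t_i$ equal $L$ with probability at least $1-Ce^{-L}$. So far we have not used the inequality $sL\le c_0n^2\rho$.

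For $y=(x,m,g)\in\R^n\times\R\times\R^p$, write
\[
T_{ij}=x_i+x_j+m,\qquad\Delta_{ij}=T_{ij}+Z_{ij}^Tg,\qquad Q(y)=\sum_{i<j}w_{ij}T_{ij}^2+g^T\Sigma g,
\]
where $\Sigma=\sum_{i<j}w_{ij}\E Z_{ij}Z_{ij}^T$. At most $sn\le c_0n^2$ pairs meet $S$, so Assumption \ref{a1} gives
\begin{equation}\label{design}
\sum_{i<j,\ i,j\in B}\E D_{ij}D_{ij}^T\succeq cn^2I,\qquad\Sigma\succeq cNI.
\end{equation}

\begin{lemma}\label{l2}
Under Assumption \ref{a2}, with probability at least $1-Ce^{-L}$, we have $\sum_{i<j}w_{ij}Z_{ij}Z_{ij}^T\succeq\Sigma/2$ and, for all $y$ with $x$ supported on $S$,
\[
\Big|\sum_{i<j}\varepsilon_{ij}\Delta_{ij}\Big|+\Big\|\sum_{i<j}w_{ij}T_{ij}Z_{ij}\Big\|\lesssim\sqrt{sL}\,\sqrt{Q(y)+L\|y\|^2}.
\]
\end{lemma}
\begin{proof}
The matrices $w_{ij}\Sigma^{-1/2}Z_{ij}Z_{ij}^T\Sigma^{-1/2}$ are positive semidefinite with norm at most $C/N$, and their means sum to $I$. Each entry of their sum thus has variance at most $C/N$. By Bernstein's inequality the first claim fails with probability at most $Ce^{-cN}\le Ce^{-L}$.

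The vectors $y$ in question form a space of dimension at most $s+p+1$. Take a basis $(e_r)$ that is orthonormal for the nonrandom form $Q(y)+L\|y\|^2$. Let $\Phi(y)$ be the first sum or a coordinate of the second. Then $\Phi(e_r)$ is a sum of independent centered terms bounded by $C/\sqrt L$, with total variance at most $C$. Therefore $\Prob\{\Phi(e_r)^2>Ct^2/L\}\le2e^{-t}$ for $t\ge L$, and $\E\{\Phi(e_r)^2-CL\}_+\lesssim e^{-L}$. Markov's inequality gives $\sum_r\Phi(e_r)^2\lesssim sL$ with the stated probability. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Consistency with covariates}
We work under Assumption \ref{a2}, on the event where \eqref{levels} and the conclusions of Lemma \ref{l2} hold. Put
\[
\ell=\sqrt{vL}+L,\qquad\epsilon=\sqrt{sL/N}\le\sqrt{2c_0}.
\]
We call possibly data-dependent weights \emph{admissible} if, for a constant $M$,
\begin{equation}\label{adm}
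\lambda_i\ge K_1\ell\quad(i\notin\bar S),\qquad1\le\lambda_i\le M(\sqrt{G_it_i}+t_i)\quad(i\in\bar S).
\end{equation}
The constant $K_1\ge C_1$ is fixed in Step 4 below and depends only on Assumption \ref{a1}. Other constants may depend on $M$.

\subsection{The one-dimensional problems}
If all other parameters were known, the estimate of $\beta_i$ would be
\[
\tilde\beta_i=\inf\{b\ge0:F_i(b)\ge d_i-\lambda_i\}.
\]
It is finite because $\lambda_i>0$. For $i\notin\bar S$ we have $\xi_i\le\lambda_i$, so $\tilde\beta_i=0=\beta_i$. For $i\in\bar S$,
\[
v_i\min(1,|\tilde\beta_i-\beta_i|)\lesssim|F_i(\tilde\beta_i)-F_i(\beta_i)|\le|\xi_i|+\lambda_i\lesssim\sqrt{v_it_i}+t_i.
\]
Let $J=\{i\in\bar S:v_i\le C_2t_i\}$, with $C_2$ so large that
\begin{equation}\label{thick}
|\tilde\beta_i-\beta_i|\le\min\big(1,C\sqrt{t_i/v_i}\big)\qquad(i\in\bar S\setminus J).
\end{equation}
The nodes in $J$ carry too little information for a quadratic approximation. Let $I_i$ be the set of $b\ge0$ within distance $1$ of the segment joining $\beta_i$ and $\tilde\beta_i$. We claim that, for $i\in J$,
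\begin{equation}\label{thin}
\sup_{I_i}V_i+\int_{I_i}V_i\lesssim t_i,\qquad|I_i|\lesssim\log\Big(e+\frac{t_i}{\min(n\rho,\lambda_i)}\Big).
\end{equation}
The integral of $V_i$ over the segment is at most $Ct_i$ by the bound on $|F_i(\tilde\beta_i)-F_i(\beta_i)|$. The first claim follows from this, from $v_i\le C_2t_i$ and from $|V_i'|\le V_i$.

For the second, if $\tilde\beta_i=0$ or $\mu+\tilde\beta_i\le0$, then $U(\tilde\beta_i)\ge U(0)\ge n\rho/2$. Otherwise
\[
\lambda_i\le n-1-F_i(\tilde\beta_i)\lesssim n\sigma(-\mu-\tilde\beta_i)\le2U(\tilde\beta_i).
\]
Since $U$ is unimodal, \eqref{floor} now gives $\min(n\rho,\lambda_i)\lesssim U\lesssim t_i$ on the segment. By \eqref{lip}, $|\mu+b|$ varies there by at most $\log\{Ct_i/\min(n\rho,\lambda_i)\}$. The length of the segment is at most twice this number, which proves \eqref{thin}.

\subsection{A deterministic comparison}
\begin{proposition}\label{p2}
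For admissible weights and small enough $c_0$, problem \eqref{est} has a solution. For any solution, write $\hat\theta-\theta_0=(\hat x,m,g)$. Let $x$ be $\hat x$ with the coordinates in $J$ set to zero, $y=(x,m,g)$, and $\Pi=\sum_{k\notin\bar S}\hat\beta_k$. Then $\hat\beta_i\in I_i$ for all $i$, and
\begin{gather}
Q(y)+\ell\,\Pi\lesssim sL,\qquad|m|+\|g\|+\|\hat\beta-\tilde\beta\|_\infty\lesssim\epsilon,\label{key}\\
|\hat F_i(b)-F_i(b)|\lesssim\epsilon V_i(b)\qquad\text{for all }i\text{ and }b\ge0.\label{Fclose}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: localization.} The set $\mathcal B=\prod_iI_i\times[\mu-1,\mu+1]\times\Gamma$ is compact and convex and contains $\theta_0$. It suffices to prove the bounds for every minimizer $\hat\theta$ over $\mathcal B$. Indeed, for small $c_0$ they place $\hat\theta$ in the interior of $\mathcal B$ relative to $\Theta$, so that $\hat\theta$ is a global minimizer. The set of global minimizers is convex and cannot meet the relative boundary of $\mathcal B$. Hence it lies in $\mathcal B$.

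So let $\hat\theta$ minimize over $\mathcal B$, with fitted probabilities $\hat p_{ij}$. By \eqref{thick}, $\|x\|_\infty\le2$. Thus the $\Delta_{ij}$ attached to $y$ are bounded by a constant that depends only on Assumption \ref{a1}. Write $Q=Q(y)$.

\textbf{Step 2: the basic inequality.} Let $i\in J$. Pass from $p_{ij}$ to $\hat p_{ij}$ by changing first the coordinates outside $J$, then $\beta_i$, and then $\beta_j$ if $j\in J$. This gives
\[
|\hat p_{ij}-p_{ij}|\lesssim w_{ij}+\int_{I_i}\omega(\mu+b+\beta_j)\,db+\mathbf 1\{j\in J\}\int_{I_j}\omega(\mu+\hat\beta_i+b)\,db.
\]
By \eqref{rank} and \eqref{thin}, the last term is at most $Ct_it_j/N$. Summing over $j$ and using \eqref{levels}, we get $\sum_j|\hat p_{ij}-p_{ij}|\lesssim t_i(1+\epsilon^2)$. Consequently the sum of $|\hat p_{ij}-p_{ij}|+w_{ij}$ over all pairs that meet $J$ is at most $CsL$. On every other pair, $(\hat p_{ij}-p_{ij})\Delta_{ij}\ge2c_1w_{ij}\Delta_{ij}^2$, with $c_1$ depending only on Assumption \ref{a1}.

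The point $\hat\theta-y$ belongs to $\mathcal B$, so optimality gives $\sum_{i<j}(\hat p_{ij}-A_{ij})\Delta_{ij}+\sum_i\lambda_ix_i\le0$. Expanding the square and using Lemma \ref{l2},
\[
\sum_{i<j}w_{ij}\Delta_{ij}^2\ge Q/2-2\|g\|\,\Big\|\sum_{i<j}w_{ij}T_{ij}Z_{ij}\Big\|.
\]
With $C_3=4c_1\operatorname{diam}\Gamma$, define the seminorm $\Xi(y)=|\sum\varepsilon_{ij}\Delta_{ij}|+C_3\|\sum w_{ij}T_{ij}Z_{ij}\|$. Since $x_k=\hat\beta_k\ge0$ outside $\bar S$, we obtain
\begin{equation}\label{basic}
c_1Q+K_1\ell\,\Pi\le\Xi(y)+\sum_{i\in\bar S}\lambda_i|x_i|+CsL.
\end{equation}

\textbf{Step 3: compatibility.} Let $Q_i=\sum_{j\ne i}w_{ij}T_{ij}^2$, so that $\sum_iQ_i\le2Q$. By counting, some $k\notin\bar S$ has both $Q_k\le8Q/n$ and $x_k\le4\Pi/n$. Fix such a $k$. For $j\ne i,k$ we have $x_i-x_k=T_{ij}-T_{kj}$, and the $j$th term of $G_i$ is at most $\min(w_{ij},w_{kj})$. Hence $G_i(x_i-x_k)^2\le4(Q_i+Q_k)$. Summing over $i$ and using $G_i\le2v$ gives
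\begin{equation}\label{compat}
\sum_{i=1}^nG_ix_i^2\lesssim Q+v\Pi^2/n=:X.
\end{equation}

\textbf{Step 4: the bound on $Q$.} By the Cauchy--Schwarz inequality, \eqref{levels} and \eqref{compat},
\[
\sum_{i\in\bar S}(\sqrt{G_it_i}+t_i)|x_i|\lesssim\sqrt{sLX}+sL.
\]
This bounds the penalty term on the right of \eqref{basic}. Split $y=y_S+y_B$, where $y_B$ keeps only the coordinates $x_i$, $i\in B$. Let $C_4=C_1(1+C_3)$. Lemma \ref{l1}(i) and the equality $v_i=G_i=v$ on $B$ give
\[
\Xi(y_B)\le\sum_{i\in B}(|\xi_i|+C_3\|\zeta_i\|)x_i\le C_4\ell\,\Pi+C(\sqrt{sLX}+sL).
\]
Next, $Q(y_S)\le2Q+4v\sum_{i\in B}x_i^2\lesssim X$ and $\|y_S\|^2\lesssim s$. So Lemma \ref{l2} gives $\Xi(y_S)\lesssim\sqrt{sLX}+sL$. Choose $K_1=C_4+2$. Then \eqref{basic} becomes
\[
c_1Q+2\ell\,\Pi\le C\sqrt{sLQ}+C\sqrt{s/n}\;\ell\,\Pi+CsL.
\]
For small $c_0$ this yields $Q+\ell\,\Pi\lesssim sL$. In particular $v\Pi^2\lesssim s^2L$, and $\Pi/n\lesssim\epsilon$ because $nv\ge N/2$.

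By \eqref{design}, $\|g\|\lesssim\epsilon$. On pairs outside $\bar S$ we have $w_{ij}=\omega(\mu)$, and the average of $T_{ij}$ over these pairs is $m+2\Pi/(n-|\bar S|)$. By Jensen's inequality the square of this average is at most $CQ/N$. Hence $|m|\lesssim\epsilon$.

\textbf{Step 5: the uniform bound.} With $k$ from Step 3, we have $U(\beta_j)=nw_{kj}$ and $x_j+m=T_{kj}-x_k$ for $j\ne k$. Therefore
\[
\sum_jU(\beta_j)(x_j+m)^2\le2nQ_k+2nvx_k^2+U(0)(x_k+m)^2\lesssim sL.
\]
For any $i$ and $b\ge0$,
\[
|\hat F_i(b)-F_i(b)|\lesssim\sum_{j\ne i}\omega(\mu+b+\beta_j)|x_j+m|+V_i(b)\|g\|+\sum_{j\in J}\int_{I_j}\omega(\mu+b+b')\,db'.
\]
By the Cauchy--Schwarz inequality and \eqref{rank}, the first sum is at most $C\{V_i(b)U(b)sL/N\}^{1/2}$. By \eqref{rank} and \eqref{thin}, the last is at most $CU(b)sL/N$. Since $U\le2V_i$, this proves \eqref{Fclose}.

If $\hat\beta_i>\tilde\beta_i$, optimality in the $i$th coordinate gives $\hat F_i(\hat\beta_i)\le d_i-\lambda_i\le F_i(\tilde\beta_i)$. If $\hat\beta_i<\tilde\beta_i$, then $\tilde\beta_i>0$ and $\hat F_i(\hat\beta_i)\ge d_i-\lambda_i=F_i(\tilde\beta_i)$. In both cases
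\[
V_i(\hat\beta_i)\min(1,|\hat\beta_i-\tilde\beta_i|)\lesssim|F_i(\hat\beta_i)-F_i(\tilde\beta_i)|\le|F_i(\hat\beta_i)-\hat F_i(\hat\beta_i)|\lesssim\epsilon V_i(\hat\beta_i).
\]
As $\epsilon$ is small, $|\hat\beta_i-\tilde\beta_i|\lesssim\epsilon$.
\end{proof}

\begin{lemma}\label{l3}
In the setting of Proposition \ref{p2}, let $R_i=\int_{\beta_i}^{\hat\beta_i}\{F_i(b)-F_i(\beta_i)\}\,db$. Then $0\le R_i\lesssim t_i|\hat x_i|$ for $i\in J$, and
\[
n^2\mathcal E(\hat\theta)\lesssim sL+\sum_{i\in J}R_i.
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{thin}. Let $Z'$ be an independent copy of the covariates, and let $\delta_{ij}=\hat x_i+\hat x_j+m+g^TZ'_{ij}$. By Taylor's formula,
\[
n^2\mathcal E(\hat\theta)\lesssim\sum_{i<j}\E_{Z'}[\delta_{ij}^2]\int_0^1(1-r)\,\omega(\mu+\beta_i+r\hat x_i+\beta_j+r\hat x_j)\,dr.
\]
The pairs that avoid $J$ contribute at most $CQ(y)$. On the other pairs, $\delta_{ij}^2\lesssim\sum_{l\in\{i,j\}\cap J}(1+\hat x_l^2)$. For $b\ge0$, \eqref{rank} and \eqref{thin} give
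\[
\sum_{j\ne i}\omega(\mu+b+\beta_j+r\hat x_j)\lesssim V_i(b)+U(b)\sum_{j\in J}t_j/N\lesssim F_i'(b).
\]
These pairs therefore contribute at most
\[
C\sum_{i\in J}(1+\hat x_i^2)\int_0^1(1-r)F_i'(\beta_i+r\hat x_i)\,dr\lesssim\sum_{i\in J}(t_i+R_i).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{t1}, Corollary \ref{c1} and Proposition \ref{p1}}
\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l1}(ii), the weights \eqref{weights} satisfy $\lambda_i\ge K\ell/\sqrt{2C_1}$ outside $\bar S$, and $\lambda_i\le2K\sqrt{C_1}(\sqrt{G_it_i}+t_i)$ for all $i$. They are admissible once $K\ge K_1\sqrt{2C_1}$, and then also $\lambda_i\ge L$. Proposition \ref{p2} and \eqref{floor} give existence and the bound on $\hat\vartheta$.

Note that $\epsilon\lesssim\min\{1,\sqrt{L/(n\rho)}\}\lesssim\psi$. Let $\psi_i=\log\{1+\sqrt{t_i/(n\rho)}\}$. By concavity, $\psi_i\le\psi\sqrt{t_i/L}$. For $i\in\bar S\setminus J$, \eqref{thick} and \eqref{key} give $|\hat x_i|\lesssim\psi_i$. For $i\in J$ we have $n\rho\lesssim v_i\lesssim t_i$, so $\psi_i\gtrsim1$, and \eqref{thin} gives $|\hat x_i|\lesssim\psi_i\{1+\log(t_i/L)\}$. Thus
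\[
|\hat x_i|\lesssim\psi\,t_i/L\qquad(i\in\bar S).
\]
By \eqref{levels} and H\"older's inequality, these coordinates have $\ell_q$-norm at most $Cs^{1/q}\psi$. Each remaining coordinate is at most $C\epsilon\lesssim\psi$, and their sum is $\Pi\lesssim sL/\ell\lesssim s\psi$. This proves the $\ell_q$-bound. It also proves the $\ell_\infty$-bound when all $t_i$ equal $L$. Finally $\sum_{i\in J}R_i\lesssim\psi\sum_{i\in J}t_i^2/L\lesssim\psi sL$, and Lemma \ref{l3} bounds the excess risk.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
More than half of the nodes lie outside $\bar S$. So the median weight lies between $K_1\ell$ and $2K\sqrt{C_1}\,\ell$, and it is admissible if $v\lesssim G_i+1$ for all $i$. Under (a), $G_i\gtrsim\sum_{j\ne i}\sigma(\mu+\beta_j)\ge v-1$. Under (b), $G_i\gtrsim n\sigma(\mu)$, while $v\le\omega(\mu)\sum_je^{\beta_j}\le M_0n\sigma(\mu)$. The proofs of Theorems \ref{t1}--\ref{t3} use only that the initial weights are admissible and at least $L$.
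\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $\delta=\|\hat\beta-\beta\|_1+|\hat\mu|$. We may assume $\delta\le1$, so that $\hat\beta_1>0$. The residuals $f_i=d_i-\sum_{j\ne i}\hat p_{ij}$ satisfy the optimality conditions $f_i\le\lambda$, $f_1=\lambda$ and $\sum_if_i=0$. Hence $\sum_i|f_i|\le2n\lambda$.

The fitted degrees of background nodes $k,k'$ differ by at most $n(\hat\beta_k+\hat\beta_{k'})$. Summing over the disjoint pairs $(k,k')=(2,3),(4,5),\dots$ gives $\sum|d_k-d_{k'}|\le2n\lambda+n$. The left side has mean of order $n^{3/2}$. Changing one link changes it by at most $2$, so its variance is $O(n^2)$ by the Efron--Stein inequality. Thus $\lambda\gtrsim\sqrt n$ on an event of probability tending to one. On the other hand, $\lambda=f_1\le|\xi_1|+Cn\rho\delta$, and $\xi_1=O_P(\sqrt{n\rho})=o_P(\sqrt n)$. The claim follows.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}
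\subsection{The second fit}
\begin{proof}[Proof of Theorem \ref{t2}(a)]
By \eqref{Fclose}, the first fit satisfies $F_i(b-1)\le\hat F_i(b)\le F_i(b+1)$ for $b\ge1$. Hence
\begin{equation}\label{lr}
\int_2^\infty(d_i-F_i)_+\le\hat\Lambda_i\le\Lambda_i.
\end{equation}
By Lemma \ref{l1}(iii), no weight outside $\bar S$ is reset. The new weights are therefore admissible. For the rest of this proof, $\hat\beta_i,\hat x_i,\tilde\beta_i,I_i$ and $R_i$ refer to the second fit. Since $n\rho\ge s/n\ge e^{-L}$, \eqref{thin} gives $|\hat x_i|\le|I_i|\lesssim t_i$ on $J$.

Fix $i\in J$ and write $R_i=\int_{\beta_i}^{\hat\beta_i}(F_i-d_i)+\xi_i\hat x_i$. We claim that the integral is at most $Ct_i$. On $I_i$ we have $|F_i-d_i|\lesssim t_i$, so replacing $\hat\beta_i$ by $\tilde\beta_i$ costs at most $Ct_i$. If $\tilde\beta_i>\beta_i$, the resulting integral is negative. Otherwise it equals $\int_{\tilde\beta_i}^{\beta_i}(d_i-F_i)$. If the weight was reset, the integrand is at most $1$, so this is at most $|I_i|$. If not, \eqref{lr} bounds the part over $b\ge2$ by $3L$, and the part over $b\le2$ is at most $Ct_i$. This proves the claim.

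If $|\hat x_i|<1$, then $R_i\lesssim t_i$. If $|\hat x_i|\ge1$, then $R_i\ge cv_i|\hat x_i|$, so $R_i\le2R_i-cv_i|\hat x_i|$. In both cases
\[
R_i\lesssim t_i(1+Y_i),\qquad Y_i=(2|\xi_i|-cv_i)_+\le\xi_i^2/(cv_i).
\]
We have $\E Y_i\le C$, so $\sum_{i\in S}Y_i\le Cts$ with probability at least $1-1/t$. The nodes of $J$ with $t_i=L$ belong to $S$ and contribute at most $CtsL$ to $\sum_JR_i$. The others have $R_i\lesssim t_i^2$ and contribute at most $Cs$, by \eqref{levels}. Now apply Lemma \ref{l3}.
\end{proof}

\subsection{The global parameters}
Now $L=\log(en)$, and hats refer to the first fit. We work on the event that all $t_i$ equal $L$, so $\bar S=S$. Put $\ell_0=\sqrt{U(0)L}+L$. By \eqref{floor} and \eqref{key},
\begin{equation}\label{l0}
s\ell_0\lesssim r_n\sqrt N,\qquad U(0)\Pi\lesssim s\ell_0.
\end{equation}
Write $\sum_W$ for a sum over the pairs inside $W$, and define
\[
\Psi=\sum\nolimits_B\varepsilon_{ij}D_{ij},\qquad\cI=\sum\nolimits_B\omega(D_{ij}^T\vartheta_0)D_{ij}D_{ij}^T,\qquad
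\Psi_W=\sum\nolimits_W\{A_{ij}-\sigma(\hat\beta_i+\hat\beta_j+D_{ij}^T\vartheta_0)\}D_{ij}.
\]

\begin{lemma}\label{l4}
Let $S'\subset S$ be nonrandom, with $\tau=\sum_{i\in S'}\{U(\beta_i)+L\}\lesssim N$. With probability at least $1-Ce^{-L}$, the eigenvalues of $\cI$ are of order $N$ and the following hold for all $B\subset W\subset B\cup S'$ and all $\vartheta\in[\mu-2,\mu+2]\times\Gamma$:
\[
\|\Psi_W-\Psi\|\lesssim\sqrt{sL\tau}+s\ell_0,\qquad\cI_W(\vartheta)\succeq cNI,\qquad
\|\cI_W(\vartheta)-\cI\|\lesssim N\|\vartheta-\vartheta_0\|+s\ell_0+\tau.
\]
\end{lemma}
\begin{proof}
Let $a_i$ and $u_i$ be the integral and the supremum of $U$ over the segment joining $\beta_i$ and $\hat\beta_i$. On $B$ we have $u_i\lesssim U(0)$ and $\sum_{i\in B}a_i\lesssim U(0)\Pi$. On $S$, \eqref{thick}, \eqref{thin} and \eqref{key} give
\[
u_i\lesssim U(\beta_i)+L,\qquad a_i\lesssim\sqrt{L\{U(\beta_i)+L\}}+\epsilon U(\beta_i).
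\]
Since $\epsilon\tau\lesssim\sqrt{sL\tau}$, it follows that $\sum_{i\in W}u_i\lesssim N$ and $\sum_{i\in W}a_i\lesssim\sqrt{sL\tau}+s\ell_0$. Changing $\beta_i$ and $\beta_j$ in turn and using \eqref{rank},
\[
\sum\nolimits_W|\sigma(\hat\beta_i+\hat\beta_j+D_{ij}^T\vartheta_0)-p_{ij}|\lesssim\sum\nolimits_W\frac{a_iu_j+a_ju_i}N\lesssim\sqrt{sL\tau}+s\ell_0.
\]
Consider the pairs in $W$ that meet $S'$. By \eqref{rank}, their true and fitted variances are at most $Cu_iu_j/N$, and they sum to at most $C\tau$. Apply Bernstein's inequality with a union bound over the at most $2^s$ sets $W$. The sum of $\varepsilon_{ij}D_{ij}$ over these pairs then has norm at most $C\{\sqrt{(s+L)\tau}+s+L\}$. As $s+L\le2sL$, the first bound follows.

By \eqref{design} and Bernstein's inequality, $\sum_BD_{ij}D_{ij}^T\succeq cn^2I$ with probability at least $1-Ce^{-cn^2}$. This gives both statements about eigenvalues. In $\cI_W(\vartheta)-\cI$, the pairs inside $B$ contribute at most $C\{N\|\vartheta-\vartheta_0\|+U(0)\Pi\}$, and the other pairs at most $C\tau$.
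\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(b)]
By \eqref{key}, $B\subset\hat W$ and $|\hat\mu-\mu|\le1/2$. Let $i\in\hat W\cap S$. If $i\in J$, then $U(\beta_i)\lesssim L$. Otherwise $\beta_i\le3$, so $U(\beta_i)\lesssim U(0)$. Lemma \ref{l4} thus applies to $\hat W$ with $S'=\{i\in S:U(\beta_i)\le C(U(0)+L)\}$. For this set $\tau\lesssim s\{U(0)+L\}\lesssim N$ and $\sqrt{sL\tau}\lesssim s\ell_0$.

The objective defining $\check\vartheta$ is $cN$-strongly convex, and its gradient at the feasible point $\vartheta_0$ is $-\Psi_{\hat W}$. By \eqref{l0},
\[
\|\check\vartheta-\vartheta_0\|\lesssim\|\Psi_{\hat W}\|/N\lesssim(\|\Psi\|+r_n\sqrt N)/N.
\]
Since $\E\|\Psi\|^2\lesssim N$, Markov's inequality and \eqref{floor} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The condition $r_n\to0$ implies Assumption \ref{a2} for large $n$, as well as $N\to\infty$ and $s\ell_0=o(\sqrt N)$. The preceding proof gives $sL\tau=o(N)$, $\Psi_{\hat W}=\Psi+o_P(\sqrt N)$ and $\check\vartheta-\vartheta_0=O_P(N^{-1/2})$. So $\check\vartheta$ is an interior point with probability tending to one, and the gradient vanishes there. By Lemma \ref{l4}, $\cI_{\hat W}(\vartheta)=\cI+o_P(N)$ uniformly on the segment from $\vartheta_0$ to $\check\vartheta$. Hence
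\[
\check\vartheta-\vartheta_0=\cI^{-1}\Psi+o_P(N^{-1/2}),\qquad(\check\cI^{-1})_{kk}=\{1+o_P(1)\}(\cI^{-1})_{kk}.
\]
Condition on covariates for which the eigenvalues of $\cI$ are of order $N$. Then $(\cI^{-1}\Psi)_k$ is a sum of independent centered terms of size $O(1/N)$, with total variance $(\cI^{-1})_{kk}\asymp1/N$. The Lindeberg--Feller theorem gives the first limit.

For the second, take $S'=S$ and $W=\{1,\dots,n\}$. Condition \eqref{light} and $s^2L^2=o(N)$ give $sL\tau=o(N)$. The vector $\hat\vartheta$ minimizes $\mathcal L(\hat\beta,\cdot)$, so the same argument applies.
\end{proof}

\section{Proofs of Section \ref{sec:low}}
All parameters used in the lower bounds have $\gamma=0$, so the covariates are independent of $A$ and carry no information. We take $c_0\le1/10$.

\subsection{The node effects and the excess risk}
\begin{proof}[Proof of Theorem \ref{t4}(a) and (b)]
For $n\ge4s$ there is a family $\mathcal T$ of $s$-element subsets of $\{1,\dots,n\}$ with pairwise symmetric differences larger than $s/2$ and $\log|\mathcal T|\ge cs\log(n/s)$ \citep[Lemma 4.10]{Massart}. For $T\in\mathcal T$, let $\sigma(\mu)=\rho$ and $\beta=\delta\mathbf 1_T$, where $\delta=\kappa\psi$ and $\kappa\le1/2$ is a small constant. Then
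\[
e^{2\delta}-1\le2\kappa\sqrt{L/(n\rho)}\le\rho^{-1/2}.
\]
So all link probabilities lie in $[\rho,\rho e^{2\delta}]\subset[\rho,1/2]$, and the parameters belong to $\Theta(s,\rho)$.

At most $sn$ pairs meet $T$. Bound the Kullback--Leibler divergence of each from the model with $\beta=0$ by its $\chi^2$-divergence. The total is at most $2sn\rho(e^{2\delta}-1)^2\le8\kappa^2sL$. By Fano's inequality, for small $\kappa$ and $c_0$, every estimator of $T$ errs with probability at least $1/2$ for some $T$. The vectors $\beta$ are $(s/2)^{1/q}\delta$ apart in $\ell_q$, which proves (a).

For (b), use this construction with $\rho$ replaced by $1/10$, noting that $\Theta(s,1/10)\subset\Theta(s,\rho)$. Now $\delta\asymp\sqrt{L/n}$. The vectors of link probabilities for distinct $T$ have squared Euclidean distance at least $csn\delta^2\asymp sL$. By the inequalities of Pinsker and Jensen,
\[
\binom n2\mathcal E(\bar\theta)\ge2\sum_{i<j}\{\E_{Z'}p_{ij}(\bar\theta)-p_{ij}\}^2,
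\]
where $p_{ij}(\bar\theta)$ is evaluated at an independent copy $Z'$ of the covariates. An excess risk below $csL/n^2$ would therefore identify $T$.
\end{proof}

\subsection{The density parameter}
\begin{proof}[Proof of Theorem \ref{t4}(c)]
Take $\beta=0$ and compare $\sigma(\mu)=\rho$ with $\sigma(\mu)=\rho\{1+c/(n\sqrt\rho)\}$. The Kullback--Leibler divergence is at most $c^2$, so Le Cam's two-point argument gives the bound $c/(n\sqrt\rho)$. We may therefore assume $r_n\ge\log^2n$. Our hypotheses give $r_n\le2c_0n\sqrt\rho$, and hence $n^2\rho\ge\log^4n$. Put
\[
k=\lceil\log n\rceil,\qquad R=\sqrt{\frac k{n\rho}}+\frac k{n\rho},\qquad\pi=\frac s{100n},\qquad z_*=\frac{\pi\kappa R}{8k^2},
\]
where $\kappa$ is a small constant. For small $c_0$, the preceding inequalities give
\[
2\rho(1+R)^2\le1/2,\qquad(s+k)R\lesssim n,\qquad z_*\asymp\frac{r_n}{n\sqrt\rho\,\log^2n},\qquad z_*\le1.
\]

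\textbf{Step 1: two priors with equal moments.} Let $f$ be a polynomial of degree at most $k$. Markov's inequality for polynomials states that $\sup|f'|\le2k^2(\kappa R)^{-1}\sup|f|$ on $[0,\kappa R]$. So the oscillation of $f$ on $[0,z_*]$ is at most $(\pi/4)\sup_{[0,\kappa R]}|f|$. It follows that $\sup_{[0,\kappa R]}|f|\le2\sup_{[z_*,\kappa R]}|f|$, and
\[
|f(0)-f(z_*)|\le\pi\sup_{[z_*,\kappa R]}|f|.
\]
By the Hahn--Banach and Riesz theorems, there is a signed measure $\chi_+-\chi_-$ on $[z_*,\kappa R]$, of total variation at most $\pi$, that integrates every such $f$ to $f(0)-f(z_*)$. Taking $f=1$ shows that $\chi_+$ and $\chi_-$ have the same mass $a\le\pi$. The probability measures
\[
\nu_0=\frac{\delta_0+\chi_-}{1+a},\qquad\nu_1=\frac{\delta_{z_*}+\chi_+}{1+a}
\]
have the same first $k$ moments.

Draw $z_1,\dots,z_n$ independently from $\nu_0$ or from $\nu_1$, and link $i$ and $j$ with odds $2\rho(1+z_i)(1+z_j)$. All link probabilities lie in $[\rho,1/3]$. Under $\nu_0$, with probability at least $0.99$, at most $s$ of the $z_i$ differ from $0$. The parameter then lies in $\Theta(s,\rho)$ and has $\mu=\log(2\rho)$. Under $\nu_1$ all $z_i$ are at least $z_*$, and the same holds with $\mu=\log(2\rho)+2\log(1+z_*)$. The two values of $\mu$ differ by at least $z_*$. It remains to show that the two mixture laws of $A$ have total variation distance at most $2/n$.

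\textbf{Step 2: changing one node at a time.} Replace $\nu_0$ by $\nu_1$ for the nodes in turn. At the $i$th replacement, condition on $(z_j)_{j\ne i}$ and put $o_j=2\rho(1+z_j)$. Outside an event of probability $n^{-2}$, at most $C(s+k)$ of the $z_j$ exceed $z_*$, and then $\sum_jo_j\lesssim n\rho$. Only row $i$ depends on $z=z_i$. Its law is
\[
q_z(\alpha)=\prod_{j\ne i}\frac{\{o_j(1+z)\}^{\alpha_j}}{1+o_j(1+z)},\qquad\alpha\in\{0,1\}^{n-1}.
\]
This is analytic on the complex disc $|z|\le R$, where $|o_j(1+z)|\le1/2$. For complex $|u|\le1/2$ and all complex $z$,
\[
\frac{(1+|u|)^2}{|1+u|^2}\le1+8(|u|-\operatorname{Re}u),\qquad|1+z|-\operatorname{Re}(1+z)\le2\min(|z|,|z|^2).
\]
On the disc we thus have
\[
\|q_z\|_1=\prod_{j\ne i}\frac{1+o_j|1+z|}{|1+o_j(1+z)|}\le\exp\{Cn\rho\min(R,R^2)\}\le e^{Ck}.
\]
By Cauchy's estimate, the $r$th Taylor coefficient of $z\mapsto q_z$ has $\ell_1$-norm at most $e^{Ck}R^{-r}$. Both priors live on $[0,\kappa R]$ and their first $k$ moments agree, so
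\[
\Big\|\int q_z\,d(\nu_0-\nu_1)\Big\|_1\le e^{Ck}\sum_{r>k}\kappa^r\le n^{-2}
\]
for small $\kappa$. Each replacement therefore changes the law of $A$ by at most $2n^{-2}$ in total variation. Summing over the $n$ nodes completes the proof.
\end{proof}

\subsection{The remaining range}
\begin{proof}[Proof of Corollary \ref{c2}]
If $sL\le c_0n^2\rho$, apply Theorem \ref{t1}. Otherwise $L/(n\rho)>c_0n/s\ge1$. Then $\psi\gtrsim1$ and
\[
\log(1/\rho)=\log s+\log(n/s)+\log\{1/(n\rho)\}\lesssim\sqrt s\,\psi.
\]
Define $b_i=\log\{(h_i^++L)/(h_i+L)\}$ and $\bar\beta_i=b_i\mathbf 1\{b_i>2\log C_1\}$. We work on the event \eqref{levels}, which has probability at least $1-C's/n$. By Lemma \ref{l1}(ii), $\bar\beta_i=0=\beta_i$ outside $\bar S$. For $i\in\bar S$, the same lemma shows that $b_i$ is within $C+\log(t_i/L)$ of $\log\{(e^{\beta_i}G_i+t_i)/(G_i+t_i)\}$. The latter lies between $\beta_i-\log(1+t_i/G_i)$ and $\beta_i$. Hence
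\[
|\bar\beta_i-\beta_i|\lesssim t_i/L+\log(1+L/G_i).
\]
Now $G_i\ge(n/2)\sigma(\mu)\sigma(-\mu-\beta_i)$, and both logistic factors are at least $\rho$. Either one of them is at least $1/2$, or their product is at least $e^{-\beta_i}/4$. So $G_i\ge n\rho/8$ unless $\beta_i>\log(1/\rho)$. Since $\beta_i+\beta_j\le2\log(1/\rho)$ for $i\ne j$, there is at most one exceptional node, and it has $G_i\ge n\rho^2/2$. By \eqref{levels},
\[
\|\bar\beta-\beta\|_2\lesssim\sqrt s\,\psi+\log(1/\rho)\lesssim\sqrt s\,\psi.
\]
The error is supported on at most $2s$ coordinates, so H\"older's inequality gives the bound for $1\le q\le2$. Theorem \ref{t4}(a) supplies the matching lower bound.
\end{proof}

\end{document}
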